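\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rd}{\mathrm{rd}}
\newcommand{\MNW}{\mathrm{MNW}}
\newcommand{\calP}{\mathcal{P}}

\begin{document}

\title{Allocating Indivisible Goods: EF1, Pareto Optimality, and Risk-Avoiding Truthfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fair and efficient allocation of indivisible goods among $n$ strategic agents with additive valuations.
The \emph{RAT-Degree} of a mechanism is the least number of other agents whose reports an agent needs to know in order to have a lie that sometimes helps and never hurts.
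Hartman, Segal-Halevi, and Tao (EC'25) showed that \emph{Envy-Freeness up to One Good} (EF1) is compatible with RAT-Degree $n-1$, but without an efficiency guarantee.

We show that, among mechanisms that are EF1 and \emph{Fractionally Pareto Optimal} (fPO), the best possible RAT-Degree is $n/2$ up to an additive $O(\sqrt n)$.
Every such mechanism has RAT-Degree at most $\lceil n/2\rceil$ once there are more goods than agents.
Conversely, we construct one with RAT-Degree greater than $(n-3\sqrt n-9)/2$ for every number of goods.
In particular, EF1 and Pareto optimality are compatible with linear RAT-Degree, whereas \emph{Maximum Nash Welfare} with a fixed tie-breaking order has RAT-Degree at most one.

Finally, the barrier at $n/2$ disappears if an envious agent may also add one good to her own bundle.
With this relaxation of EF1, we obtain an fPO mechanism with RAT-Degree at least $n-3$.
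\end{abstract}

\section{Introduction}

Fair division of indivisible goods asks how to partition a set of objects among agents who value them differently; see the survey of Amanatidis et al.~\cite{survey}.
Examples include dividing an estate, assigning course seats, and distributing donated equipment.
Since a good cannot be split, some envy may be unavoidable.
The standard requirement is therefore \emph{Envy-Freeness up to One Good} (EF1)~\cite{lipton,budish}, under which any envy disappears after one good is removed from the envied bundle.

A fair allocation should also be efficient.
For additive valuations, Caragiannis et al.~\cite{mnw} proved that \emph{Maximum Nash Welfare} (MNW) satisfies both EF1 and \emph{Pareto Optimality} (PO).
Barman, Krishnamurthy, and Vaish~\cite{bkv} proved that EF1 is even compatible with \emph{Fractional Pareto Optimality} (fPO), which excludes improvements by lotteries as well.
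Unlike PO, this stronger property is certified by market prices and can be checked efficiently.

These guarantees refer to the reported valuations, and agents may have reasons to misreport.
No deterministic truthful mechanism allocates all goods and satisfies EF1, already for two agents~\cite{abcm}.
A profitable lie, however, may require detailed knowledge of the other reports.
Bu, Song, and Tao~\cite{bst} considered agents who lie only when doing so carries no risk.
Hartman, Segal-Halevi, and Tao~\cite{hst} turned this into a quantitative measure, the degree of \emph{Risk-Avoiding Truthfulness}, or \emph{RAT-Degree}.
It counts the reports that an agent must know to have a lie that is sometimes profitable and never harmful.
A truthful mechanism has degree $n$, and every other mechanism has degree at most $n-1$.

Hartman et al.\ showed that round-robin has RAT-Degree at most one, and they constructed an EF1 mechanism with RAT-Degree $n-1$.
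That mechanism comes with no efficiency guarantee, which leaves two questions.
First, can an EF1 mechanism be efficient and still have a RAT-Degree that grows with $n$?
Second, does efficiency lower the best attainable degree?

\subsection{Our Results}

We answer both questions for fPO and determine the optimal degree up to a lower-order term.

On the negative side, every EF1 and fPO mechanism has RAT-Degree at most $\lceil n/2\rceil$ when there are more goods than agents (Theorem~\ref{thm:upper}).
An agent who knows that many reports can have a lie that is strictly profitable whatever the remaining agents report.
The usual fair and efficient rule does much worse: MNW with a fixed tie-breaking order has RAT-Degree at most one (Theorem~\ref{thm:mnw}).

Our main result is an EF1 and fPO mechanism with RAT-Degree greater than $(n-3\sqrt n-9)/2$, for every number of goods (Theorem~\ref{thm:main}).
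Hence, the optimal RAT-Degree under EF1 and fPO is $n/2-O(\sqrt n)$.
To our knowledge, no EF1 and PO mechanism was previously known to have a RAT-Degree growing with $n$.

The proof pairs each known agent with an unknown agent.
When the manipulator tells the truth, the unknown agents are content with very little.
When she lies, they take about half of every bundle.
Rounding in her favor can give the manipulator almost twice the resulting budget, but this is still less than what she obtains under truth.
The difficulty is that the unknown agents have the same valuations in both cases, and both allocations must be exactly EF1 and fPO.

Finally, the loss of a factor of two depends on the exact form of EF1.
If an envious agent may also add one good to her own bundle, then fPO is compatible with RAT-Degree at least $n-3$ (Theorem~\ref{thm:relaxed}).

Our lower bound applies to PO, since fPO implies PO, but our upper bound does not.
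We do not determine whether EF1 and PO alone allow degree $n-1$.

\subsection{Related Work}

Psomas and Verma~\cite{pv} showed that EF1 and PO are compatible with non-obvious manipulability.
That notion compares only the best and the worst outcome of each report, and it assumes no knowledge of the other agents.
For binary valuations, MNW with suitable tie-breaking is truthful~\cite{binary}.
Bu and Tao~\cite{bt} study randomized mechanisms that are truthful in expectation and almost envy-free.

Our proofs use three existing techniques.
Hartman et al.~\cite{hst} let one agent's report determine which agents are favored.
Ai and Tao~\cite[Sect.~6]{at}, for committee elections, let the largest voter identifier encode two outcomes, which the mechanism verifies before use.
Lemma~\ref{lem:selection} is their device, with the scale of a valuation in place of an identifier.
Lemma~\ref{lem:ascending} is a variant of the price-raising and alternating-path method of Barman et al.~\cite{bkv}; see also Garg and Murhekar~\cite{gm}.
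The shifted assignment in Lemma~\ref{lem:regroup} is related to linear grouping in bin packing~\cite{fl}.
In addition, the exchange used in Theorem~\ref{thm:upper} is the one that rules out ex-ante proportional lotteries over EF1 and fPO allocations~\cite{afsv}.

\section{Preliminaries}

Let $N=\{1,\ldots,n\}$ be the set of agents and let $M$ be a set of $m\ge1$ goods.
A valuation is a vector $v_j\in\mathbb{R}_{\ge0}^M$, extended to bundles by $v_j(S)=\sum_{g\in S}v_j(g)$.
An allocation $X=(X_1,\ldots,X_n)$ is a partition of $M$ into possibly empty bundles.
For fixed $N$ and $M$, a mechanism maps every valuation profile to an allocation.

\begin{definition}
An allocation $X$ satisfies EF1 if, for all agents $j,\ell$ with $X_\ell\ne\varnothing$, some $g\in X_\ell$ satisfies $v_j(X_j)\ge v_j(X_\ell\setminus\{g\})$.
It satisfies fPO if no fractional allocation gives every agent at least her value in $X$ and gives some agent more.
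It satisfies PO if no integral allocation does so.
\end{definition}

All three properties are unchanged when a valuation is multiplied by a positive number.
Suppose that there are weights $\beta_j>0$ such that every good $g$ is held by an agent maximizing $\beta_jv_j(g)$.
Then, the allocation maximizes weighted welfare over all fractional allocations, so it satisfies fPO.

\begin{definition}[\cite{hst}]
Fix an agent $i$ with true valuation $v$, and fix the reports of a set $K\subseteq N\setminus\{i\}$ of \emph{Known Agents}.
The other agents in $N\setminus\{i\}$ are \emph{Unknown}, and a \emph{Completion} assigns a valuation to each of them.
A report $v'\ne v$ is \emph{Safe} if, under every completion, agent $i$'s bundle when she reports $v'$ is worth at least as much to $v$ as her bundle when she reports $v$.
It is \emph{Profitable} if it is worth strictly more under some completion.
The RAT-Degree $\rd(\mu)$ of a mechanism $\mu$ is the least $|K|$ for which a safe and profitable report exists, and it is $n$ if there is none.
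\end{definition}

We call $i$ the manipulator, and we call her and the known agents the \emph{Active Agents}.

\section{EF1 and fPO under Partial Information}

The upper bound uses two kinds of goods.
Efficiency directs the large goods to the agents who value them most relative to the small goods, and EF1 prevents the unknown agents from taking all of them.

\begin{theorem}\label{thm:upper}
If $m>n\ge2$, then every EF1 and fPO mechanism $\mu$ has $\rd(\mu)\le\lceil n/2\rceil$.
\end{theorem}
\begin{proof}
Put $k=\lceil n/2\rceil$.
Call $k$ of the goods large and the others small.
Let $w^t$ be the valuation with value $t$ for every large good and value $1$ for every small good.
The manipulator has true valuation $w^{m+1}$ and reports $w^{m+3}$, and each of $k$ known agents reports $w^{m+2}$.
Fix any completion.

We use two observations.
First, some bundle has at least two goods because $m>n$, so EF1 gives every active agent a nonempty bundle.
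Second, for $1\le s<t$, fPO does not allow an agent reporting $w^s$ to hold a large good while an agent reporting $w^t$ holds a small good.
Indeed, for $s<r<t$, both would gain by exchanging a $1/r$ fraction of the large good for the small good.

Suppose that the manipulator holds a large good under truth.
Then, no known agent holds a small good, so each of them holds a large good.
This requires $k+1$ large goods, a contradiction.
Her truthful value is therefore less than $m$.

Suppose next that she holds no large good under the report.
Then, she holds a small good, so no known agent holds a large good.
All $k$ large goods are held by the $n-1-k<k$ unknown agents, and one of them must hold two.
A known agent values that bundle at least $m+2$ after any one removal, while her own value is less than $m$.
This contradicts EF1.
Thus, the report gives true value at least $m+1$ under every completion, and it is safe and profitable.
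\end{proof}

\section{RAT-Degree of Maximum Nash Welfare}

The score of an allocation is the pair consisting of the number of agents with positive value and the product of their values.
MNW selects an allocation with lexicographically maximum score, breaking ties by a fixed order on allocations.

One known agent suffices to ensure that the manipulator never receives her favorite good together with another good.
She can then exaggerate the value of that good at no cost.

\begin{theorem}\label{thm:mnw}
If $n\ge2$ and $m\ge2$, then $\rd(\MNW)\le1$.
\end{theorem}
\begin{proof}
Fix a good $a$.
The true valuation, the valuation of the known agent, and the report give $a$ the values $m$, $2m$, and $3m$, respectively.
All three give value $1$ to every other good.

Under either report, suppose that the manipulator holds $a$ and another good $c$.
The known agent then has a value $x\le m-2$.
Move $c$ to the known agent.
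If $x=0$, the number of agents with positive value increases.
Otherwise, the product is multiplied by at least
\[
 \frac{m-1}{m-2}\cdot\frac{m}{m+1}>1.
\]
Hence, every allocation of maximum score has one of two types.
In type~I, her bundle is $\{a\}$ and has true value $m$.
In type~II, her bundle omits $a$ and has true value at most $m-1$.

For safety, it suffices to consider a completion where the report leads to type~II.
Changing from the report to the truth leaves all type~II scores unchanged and strictly lowers all type~I scores.
The fixed order therefore selects the same allocation under truth.

For profitability, let all unknown agents report zero, so that at most two agents have positive value.
The best type~I product is $m(m-1)$ under truth and $3m(m-1)$ under the report.
Among type~II allocations with two positive values, the best product is at least $2m(m-1)$ and at most $(3m-1)(m-1)$.
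Thus, truth leads to type~II and the report leads to type~I.
\end{proof}

\section{An EF1 and fPO Mechanism with High RAT-Degree}

Section~\ref{sec:selection} reduces the problem to finding two suitable allocations at one completion.
Section~\ref{sec:prices} gives the tool for constructing allocations, and Sect.~\ref{sec:halving} applies it twice, at price levels $1$ and $1/2$.

\subsection{Selecting the Outcomes}\label{sec:selection}

Let $\calP$ be a property of an allocation at a profile, such as the conjunction of EF1 and fPO.
Fix a manipulator $i$ with true valuation $v$, a report $v'$, and the known reports.

\begin{definition}
A \emph{Losing Pair} for $\calP$ consists of two allocations $W,V$ with $v(W_i)>v(V_i)$, together with a completion in which some unknown agent has a nonzero valuation.
At this completion, $W$ must satisfy $\calP$ when $i$ reports $v$, and $V$ must satisfy $\calP$ when $i$ reports $v'$.
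\end{definition}

\begin{lemma}\label{lem:selection}
Suppose that $\calP$ can be satisfied at every profile and is unchanged when a valuation is multiplied by a positive number.
Then, there is a mechanism satisfying $\calP$ under which no report $v'\ne v$ that has a losing pair is safe.
\end{lemma}
\begin{proof}
An instruction is a tuple $(j,g,r,X,Y)$ consisting of an agent, a good, a rational number, and two allocations.
There are countably many instructions.
Fix a map $\varphi$ from the nonnegative integers to instructions that takes each instruction infinitely often.
At a profile $(v_1,\ldots,v_n)$, the mechanism computes
\[
 (j,g,r,X,Y)=\varphi\bigl(\lfloor\max_\ell v_\ell(M)\rfloor\bigr).
\]
It proposes $X$ if $v_j(g)<r$ and proposes $Y$ otherwise.
It returns the proposal if the proposal satisfies $\calP$, and otherwise it returns the first allocation satisfying $\calP$ in a fixed order.

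Consider a losing pair $W,V$.
Choose a good $g$ with $v(g)\ne v'(g)$ and a rational $r$ strictly between these values.
Some instruction beginning with $(i,g,r)$ proposes $W$ under $v$ and $V$ under $v'$.
Choose an integer $s$ that is mapped to this instruction and exceeds the total value of every valuation in the two profiles.
Rescale one nonzero unknown valuation to have total value $s$.
At the resulting completion, the mechanism returns $W$ under truth and $V$ under the report.
\end{proof}

The next lemma lets us choose the two allocations first and the completion afterwards.
Call an allocation \emph{Supported} if the active agents have positive weights such that, whenever an active agent holds a good, her weighted value for it is positive and is maximum among the active agents.

\begin{lemma}\label{lem:completion}
Let $W$ be supported when $i$ reports $v$, and let $V$ be supported when $i$ reports $v'$.
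Suppose that every unknown agent $j$ satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $W_j$ and $V_j$ are nonempty, and one contains the other;
\item[(ii)] $W_j=\varnothing$, and $V_j$ contains at most one good from each bundle of $W$.
\end{enumerate}
Then, there is a completion under which $W$ and $V$ satisfy fPO at their respective profiles, and every unknown agent satisfies her EF1 conditions in both.
Every unknown agent with $V_j\ne\varnothing$ has a nonzero valuation in this completion.
\end{lemma}
\begin{proof}
Fix supporting weights for both allocations.
Choose $\Lambda\ge m$ so that, in both allocations, all weighted values of active agents for single goods are less than $\Lambda$, and their weighted values for the goods they hold exceed $1/\Lambda$.
For an unknown agent $j$, let $S_j\subseteq L_j$ be her two bundles.
Give her value $\Lambda^2$ for each good in $S_j$, value $1$ for each good in $L_j\setminus S_j$, and value $0$ for all other goods.

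Consider either allocation.
Give $j$ weight $\Lambda$ if she holds $L_j$, and weight $1/\Lambda$ otherwise.
Her weighted value is at least $\Lambda$ for each good that she holds and at most $1/\Lambda$ for each other good.
Every good is therefore held by an agent with maximum weighted value, which proves fPO.

If $j$ holds $L_j$, she values nothing outside her bundle.
If she holds $S_j\ne\varnothing$, her value is at least $\Lambda^2\ge m$, and all other goods together are worth at most $m$ to her.
In the remaining case, the allocation is $W$ and (ii) applies, so each bundle contains at most one good that she values.
Her EF1 conditions hold in all three cases.
\end{proof}

\subsection{Raising Prices}\label{sec:prices}

In this subsection, we consider any finite set of agents and any finite set of goods in which every good has positive value for some agent.
Positive weights $\beta$ define positive prices $p(g)=\max_j\beta_jv_j(g)$.
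For a nonempty set $S$, put
\[
 p(S)=\sum_{g\in S}p(g),\qquad \bar p(S)=p(S)-\max_{g\in S}p(g),
\]
and put $p(\varnothing)=\bar p(\varnothing)=0$.
Removing goods from $S$ does not increase $\bar p(S)$.

\begin{definition}
Fix a level $\theta>0$ and a \emph{Bonus} $\varepsilon_j\ge0$ for each agent.
A pair $(X,\beta)$ is \emph{$\theta$-Admissible} if, for every agent $j$, we have $\bar p(X_j)\le\theta$ and $\beta_jv_j(g)=p(g)$ for all $g\in X_j$.
Agent $j$ is \emph{Satisfied} if
\[
 s_j:=p(X_j)+\beta_j\varepsilon_j\ge\theta.
\]
Her bonus is \emph{Harmless} if it is smaller than every positive difference between her values for two bundles.
\end{definition}

If a satisfied agent $j$ has a harmless bonus, then
\begin{equation}\label{eq:satisfied}
 v_j(X_j)\ge v_j(S)\qquad\text{whenever }p(S)\le\theta.
\end{equation}
Indeed, $\beta_jv_j(S)\le\theta\le\beta_j(v_j(X_j)+\varepsilon_j)$.
Bonuses allow agents who value very few goods to become satisfied.
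We will need one agent to be satisfied without a bonus.

\begin{lemma}\label{lem:ascending}
Suppose that all bonuses are positive, except possibly that of one agent $e$ with $v_e\ne0$.
For every $\theta$-admissible pair $(X^0,\beta^0)$, there is a $\theta$-admissible pair $(X,\beta)$ with $\beta\ge\beta^0$ in which every agent is satisfied.
\end{lemma}
\begin{proof}
For each agent with a positive bonus, choose $U_j>\max\{\beta^0_j,\theta/\varepsilon_j\}$.
If $\varepsilon_e=0$, choose $U_e>\beta^0_e$ so that $U_ev_e(g)>\max\{\theta,U_jv_j(g)\}$ whenever $v_e(g)>0$ and $j\ne e$.
Among admissible pairs with $\beta^0\le\beta\le U$, first maximize the number of satisfied agents and then maximize $\sum_j\beta_j$.
The maximum exists because, for a fixed allocation and a fixed set of agents required to be satisfied, the feasible weights form a compact set.
Fix the resulting weights $\beta$ and the set $S$ of satisfied agents.
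Suppose that some agent $x$ is not in $S$.

Given an allocation, draw an edge labeled $g$ from $j$ to $\ell\ne j$ whenever $g\in X_\ell$ and $\beta_jv_j(g)=p(g)$.
Let $c_r$ be the number of goods held by agents at distance $r$ from $x$.
Among the allocations that are admissible with $\beta$ and satisfy every agent in $S$, choose $X$ to maximize $(c_0,c_1,\ldots)$ lexicographically.
Agent $x$ is unsatisfied in $X$, since $|S|$ is maximum.
An edge is \emph{forward} if it leads from distance $r$ to distance $r+1$ for some $r$.
A forward edge with head $\ell$ and label $g$ is \emph{loose} if $s_\ell-p(g)\ge\theta$.

We first show that no edge is loose.
Otherwise, take a loose edge whose head has minimum distance $t$.
It ends a path $x=j_0,j_1,\ldots,j_t$ of forward edges with labels $g_r\in X_{j_r}$, and
\[
 s_{j_r}-p(g_r)<\theta\qquad(1\le r<t).
\]
Let $a$ be the largest index in $\{1,\ldots,t-1\}$ with $s_{j_a}-p(g_a)+p(g_{a+1})<\theta$, and put $a=0$ if there is none.
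For each $r>a$, move $g_r$ from $j_r$ to $j_{r-1}$.
Every moved good goes to an agent who attains its price.
Agent $j_t$ only loses a good and remains satisfied.
For $a<r<t$, agent $j_r$ is satisfied afterwards by the choice of $a$, and her new bundle without $g_{r+1}$ has price less than $\theta$.
Agent $j_a$ only gains a good.
Her new bundle has price less than $\theta$ after removing $g_a$ if $a\ge1$, and after removing $g_1$ if $a=0$.
Thus, the new allocation is admissible and satisfies every agent in $S$.

All moved goods were held at distance greater than $a$, so none of them attains its price for an agent at distance less than $a$.
The sets of agents at distances $0,\ldots,a$ are therefore unchanged.
Hence, $c_0,\ldots,c_{a-1}$ are unchanged and $c_a$ increases, contradicting the choice of $X$.

Now let $R$ be the set of agents reachable from $x$, including $x$.
Every agent in $R\setminus\{x\}$ is the head of a forward edge that is not loose, and $x$ is unsatisfied.
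Consequently,
\[
 \bar p(X_j)<\theta\quad\text{and}\quad\beta_j\varepsilon_j<\theta\qquad(j\in R).
\]
This gives $\beta_j<U_j$ for every $j\in R$ with a positive bonus.
If $\varepsilon_e=0$ and $\beta_e=U_e$, then $e$ holds exactly the goods that she values, and she alone attains their prices, each of which exceeds $\theta$.
In that case she is satisfied and has no incoming edge, so $e\notin R$.
Thus, $\beta_j<U_j$ for all $j\in R$.

No agent in $R$ attains the price of a good held outside $R$.
Multiplying all weights in $R$ by a factor slightly above one therefore preserves admissibility and the bounds $U$, and every agent in $S$ remains satisfied.
This contradicts the maximality of $\sum_j\beta_j$.
\end{proof}

An admissible starting pair always exists: choose very small weights and give each good to an agent attaining its price.
With positive harmless bonuses, Lemma~\ref{lem:ascending} and~\eqref{eq:satisfied} give an EF1 and fPO allocation, to which goods valued by nobody can be added arbitrarily.
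This recovers the existence theorem of~\cite{bkv} for real valuations, so Lemma~\ref{lem:selection} applies to EF1 and fPO.

\subsection{Halving the Price Level}\label{sec:halving}

We will divide the bundles at level $1$ into pieces that are acceptable at level $1/2$.

\begin{definition}
A \emph{Parcel} is a set of goods consisting of at most one \emph{Anchor} and a \emph{Load} of total price at most $1/2$.
There is no restriction on the price of the anchor.
\end{definition}

An unknown agent who receives nothing under truth must satisfy condition (ii) of Lemma~\ref{lem:completion}.
The next lemma rearranges small parcels for this purpose.

\begin{lemma}\label{lem:regroup}
Let $H_1,\ldots,H_h$ be disjoint nonempty sets with $|H_\ell|\le D$ and $\bar p(H_\ell)\le1/2$.
Their union can be partitioned into at most $h+D-1$ parcels, each containing at most one good from every $H_\ell$.
\end{lemma}
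\begin{proof}
Sort each set by nonincreasing price.
For $r\ge2$, the $r$th good of a set has price at most $1/(2(r-1))$.
Open one parcel for each $\ell$, anchored at the first good of $H_\ell$.

For $r=2,\ldots,D$, distribute the $r$th goods as follows.
List them as $x_1,x_2,\ldots$ by nonincreasing price, with $x_t\in H_{\ell_t}$.
The first $r-1$ of them, or all of them if there are fewer, form a new parcel without an anchor.
For $t=r,r+1,\ldots$, put $x_t$ into one of the parcels $\ell_1,\ldots,\ell_t$ that has received no good in this round and contains no good of $H_{\ell_t}$.
The first condition excludes $t-r$ parcels and the second excludes at most $r-1$, so a choice exists.

In round $r$, parcel $\ell$ receives at most one good, and only if $H_\ell$ has an $r$th good that is at least as expensive.
Its load therefore has price at most $\bar p(H_\ell)\le1/2$.
\end{proof}

\begin{proposition}\label{prop:pair}
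Suppose that $v\ne0$, that $k$ agents are known, and that at least $k+3\sqrt k+8$ agents are unknown.
Then, every report $v'$ has a losing pair for EF1 and fPO.
\end{proposition}
\begin{proof}
First suppose that $m\le3$.
Let $V$ give the goods to distinct unknown agents, and obtain $W$ by moving one good with positive true value to the manipulator.
No bundle has two goods, so both allocations satisfy EF1.
They are supported, using a large weight for the manipulator in $W$, and Lemma~\ref{lem:completion} gives a losing pair.

Now suppose that $m\ge4$.
Reserve three goods $z_1,z_2,z_3$ so that $v$ is nonzero on $G=M\setminus\{z_1,z_2,z_3\}$.
Put
\[
 D=\max\{1,\lceil\sqrt{2k}\,\rceil\},\qquad d=\left\lfloor\frac{k}{2D}\right\rfloor+1.
\]

\emph{Step 1: prices at level $1$.}
Consider the goods $G$, the known agents, the manipulator with valuation $v$, and $d$ auxiliary agents who value every good at $1$.
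The auxiliary agents are used only in the construction.
Give the manipulator bonus zero and all others positive harmless bonuses.
Lemma~\ref{lem:ascending} gives a $1$-admissible pair $(X,\beta)$, with prices $p$, in which everyone is satisfied.
Rescaling $v$ does not affect the existence of a losing pair, so assume that $\beta_i=1$.
Then, $v\le p$ on $G$ and $v(X_i)=p(X_i)\ge1$.

If $p(X_i)=1$ and some known agent holds a bundle $\{g,h\}$ with $p(g)\ge p(h)=v(h)=1$, move one such good $h$ to the manipulator.
The pair remains admissible, and everyone remains satisfied.
Put $\tau=v(X_i)\ge1$ after this adjustment.

Sort every bundle of $X$ as $y_1,y_2,\ldots$ by nonincreasing price.
In the bundle of a known agent,
\begin{equation}\label{eq:nontop}
 v(y_r)<\tau\qquad(r\ge2).
\end{equation}
Indeed, $v(y_r)\le p(y_r)\le1\le\tau$.
Since prices are positive, equality throughout would force the bundle to be $\{y_1,y_2\}$ with $v(y_2)=p(y_2)=\tau=1$, which the adjustment excludes.

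\emph{Step 2: forming parcels.}
For a nonempty sorted set with $\bar p\le1$, let $s\ge1$ be the largest index with $p(y_2)+\cdots+p(y_s)\le1/2$.
Call $\{y_1,\ldots,y_s\}$ its head and the remaining goods its tail.
Both have $\bar p\le1/2$: if the tail is nonempty, then $p(y_2)+\cdots+p(y_{s+1})>1/2$, so the goods after $y_{s+1}$ have total price less than $1/2$.

We partition $M$ into parcels and sets kept by the known agents, omitting any listed good that does not exist.
\begin{enumerate}
\item[(a)] If a known agent has $p(y_1)\ge1$, she keeps her tail.
Her head becomes a parcel anchored at $y_1$.
\item[(b)] If a known agent has $p(y_1)<1$ and $s\le D$, she keeps her tail.
All heads of this kind are rearranged into parcels by Lemma~\ref{lem:regroup}.
\item[(c)] If a known agent has $p(y_1)<1$ and $s>D$, she keeps $y_1$ and the goods after $y_{s+1}$.
The goods $y_2,\ldots,y_s$ form the load of a parcel whose anchor is supplied in (d).
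The good $y_{s+1}$ is spare, and
\[
 p(y_{s+1})\le p(y_s)\le\frac1{2D}.
\]
The spare goods of all known agents are grouped into at most $\lceil k/D\rceil$ parcels without anchors, with at most $D$ goods in each.
\item[(d)] If (c) occurs, some good has price at most $1/(2D)$, so every auxiliary agent has weight at most $1/(2D)$.
She is satisfied and has a bonus below one, so she holds at least $2D$ goods.
The auxiliary agents then hold more than $k$ goods in total, and we remove one of these goods for each anchor needed in (c).
Whether or not (c) occurs, split what remains of each auxiliary bundle into its head and tail.
Each nonempty part becomes a parcel anchored at its most expensive good.
\item[(e)] The manipulator's bundle gives at most four parcels.
The goods $y_1$ and $y_{s+1}$ each form a parcel with an empty load.
The sets $\{y_2,\ldots,y_s\}$ and $\{y_{s+2},y_{s+3},\ldots\}$ are the loads of parcels anchored at $z_1$ and $z_2$.
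\item[(f)] The good $z_3$ forms a parcel with an empty load.
\end{enumerate}
The number of parcels is at most
\[
 k+(D-1)+\left\lceil\frac kD\right\rceil+2d+5\le k+D+\frac{2k}{D}+7\le k+3\sqrt k+8.
\]
Assign the parcels to distinct unknown agents, and write $P_j$ for the load of owner $j$.
Unknown agents without a parcel will receive nothing in both allocations.

Every kept set has $\bar p\le1/2$.
Moreover,
\begin{equation}\label{eq:cheap}
 v(g)<\tau\qquad\text{for every good $g$ in a kept set or a load.}
\end{equation}
For the kept sets in (a), this follows from~\eqref{eq:nontop}.
All the other goods in question have price less than one.

\emph{Step 3: the outcome under the report.}
Form a second market from the kept sets, the loads, and one fictitious good $f_j$ for each owner $j$.
Its agents are the known agents, the manipulator with valuation $v'$, and the owners.
The active agents have value zero for fictitious goods.
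For this step only, owner $j$ has value $p(g)$ for each $g\in P_j$, value $1$ for $f_j$, and value zero otherwise.

Initially, each known agent holds her kept set and has weight $\beta_j$, and each owner holds $P_j\cup\{f_j\}$ and has weight $1$.
The manipulator holds nothing and has a weight so small that her weighted values are at most $p$.
The real goods have their prices $p$, and this pair is $(1/2)$-admissible.
Apply Lemma~\ref{lem:ascending} with positive harmless bonuses for everyone, and let $q$ be the resulting prices.
Since weights only increase, $q\ge p$ on the real goods of this market.

Owner $j$ ends with $f_j$ and a subset $P'_j\subseteq P_j$.
The good $f_j$ is still the most expensive in her bundle, so $q(P'_j)\le1/2$.
Let $B$ be the manipulator's bundle.
If $B$ contains a good of price at least $1/2$, let $V_i$ consist only of its most expensive good.
Otherwise, put $V_i=B$.
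In both cases, $q(B\setminus V_i)\le1/2$ and the manipulator is satisfied with $V_i$.

Complete $V$ as follows.
Each known agent receives her final bundle in the second market, and each owner receives her anchor, if any, together with $P'_j$.
The owner of $z_3$ also receives $B\setminus V_i$.
The allocation $V$ is supported by the final weights.
After at most one removal, each of its bundles is a set of market goods with $q$-price at most $1/2$.
By~\eqref{eq:satisfied}, all active agents satisfy their EF1 conditions when the manipulator reports $v'$.

We also have $v(V_i)<\tau$.
If $V_i$ is a single good, this follows from~\eqref{eq:cheap}.
Otherwise, $V_i=B$, every good in $B$ has price less than $1/2$, and $\bar q(B)\le1/2$.
Hence,
\[
 v(V_i)\le p(B)\le q(B)<1\le\tau.
\]

\emph{Step 4: the outcome under truth.}
In $W$, every active agent receives her bundle in $X$, except that a known agent in case (a) gives up the set $P'_j$ to the owner $j$ of her head.
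The owners receive the following bundles:
\[
\begin{array}{l|l}
 \text{Parcel}&W_j\\\hline
 \text{head from (a)}&P'_j\\
 \text{anchored parcel from (c), or anchored at }z_1,z_2,z_3&\text{the anchor alone}\\
 \text{parcel from (d)}&\text{the entire original parcel}\\
 \text{parcel from (b), spare goods from (c), or }\{y_1\},\{y_{s+1}\}\text{ from (e)}&\varnothing
\end{array}
\]
These bundles partition $M$, and $W$ is supported by $\beta$.
Every bundle of $W$ is a single good or a subset of a bundle of $X$.
All active agents are still satisfied at level $1$, since a known agent in case (a) retains a good of price at least one.
By~\eqref{eq:satisfied}, they satisfy their EF1 conditions when the manipulator reports $v$.

It remains to check the conditions of Lemma~\ref{lem:completion}.
In the first row of the table, $V_j$ is $W_j$ together with the anchor, so (i) holds if $P'_j\ne\varnothing$ and (ii) holds otherwise.
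In the second and third rows, both bundles contain the anchor and one contains the other, so (i) holds.
In the last row, $V_j$ has at most one good or consists of goods from distinct known bundles in cases (b) and (c).
Those bundles are unchanged in $W$, so (ii) holds.
The lemma gives a completion in which the owner of $z_3$ has a nonzero valuation and both allocations satisfy EF1 and fPO.
Since $v(W_i)=\tau>v(V_i)$, they form a losing pair.
\end{proof}

Let $\mu^*$ be the mechanism given by Lemma~\ref{lem:selection} for the conjunction of EF1 and fPO.

\begin{theorem}\label{thm:main}
For all $n,m\ge1$, the mechanism $\mu^*$ satisfies EF1 and fPO, and
\[
 \rd(\mu^*)>\frac{n-3\sqrt n-9}{2}.
\]
Consequently, for $m>n\ge2$, the largest RAT-Degree of an EF1 and fPO mechanism is greater than $(n-3\sqrt n-9)/2$ and at most $\lceil n/2\rceil$.
\end{theorem}
\begin{proof}
Suppose that $k\le(n-3\sqrt n-9)/2$ agents are known.
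The number of unknown agents is
\[
 n-1-k\ge k+3\sqrt n+8\ge k+3\sqrt k+8.
\]
If $v=0$, no report is profitable.
Otherwise, Proposition~\ref{prop:pair} gives a losing pair for every report $v'\ne v$, and Lemma~\ref{lem:selection} shows that the report is not safe.
The upper bound is Theorem~\ref{thm:upper}.
\end{proof}

\section{RAT-Degree with One Additional Good}

In Theorem~\ref{thm:upper}, the lie works because the mechanism cannot take the large good away from the manipulator.
The following relaxation, introduced by Barman and Krishnamurthy~\cite{bk}, allows it to do so.

\begin{definition}
An allocation $X$ satisfies \emph{Envy-Freeness up to One Good More-and-Less} ($\mathrm{EF}^1_1$) if, for all agents $j,\ell$ with $X_\ell\ne\varnothing$, there are goods $g\in M$ and $h\in X_\ell$ with
\[
 v_j(X_j\cup\{g\})\ge v_j(X_\ell\setminus\{h\}).
\]
\end{definition}

A single price level now suffices.
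We compute bundles for the true valuation and for the report in the same market, and remove one good from the latter bundle.

\begin{theorem}\label{thm:relaxed}
For all $n,m\ge1$, there is an $\mathrm{EF}^1_1$ and fPO mechanism with RAT-Degree at least $n-3$.
\end{theorem}
\begin{proof}
EF1 implies $\mathrm{EF}^1_1$, so Lemma~\ref{lem:selection} applies.
It suffices to find a losing pair whenever $v\ne0$ and at least three agents are unknown.
For $m\le3$, use the pair from the beginning of the proof of Proposition~\ref{prop:pair}.

For $m\ge4$, reserve two goods $z_1,z_2$ so that $v$ is nonzero on the other goods.
Among those other goods, let $G_0$ contain the ones that have value zero under $v$, $v'$, and every known report, and let $G$ contain the rest.
Apply Lemma~\ref{lem:ascending} at level $1$ to the goods $G$, the known agents, an agent with valuation $v'$, and an agent with valuation $v$.
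The last agent has bonus zero and the others have positive harmless bonuses.
Let $B$ and $T$ be the bundles of the last two agents, respectively, and rescale $v$ so that its weight is one.

Let $t$ be a most expensive good of $T$.
If $B\ne\varnothing$, let $b$ be a most expensive good of $B$ and put $B^-=B\setminus\{b\}$; otherwise, put $B^-=\varnothing$.
Then,
\[
 v(B^-)\le p(B^-)\le1\le p(T)=v(T).
\]
If equality holds throughout, let $C$ consist of one good of $B^-$, which has true value equal to its price.
Otherwise, put $C=\varnothing$.
In both cases, $v(T\cup C)>v(B^-)$ and $\bar p(T\cup C)\le1$.

The known agents keep their bundles in both allocations.
The manipulator and three unknown agents receive the following bundles, and any other unknown agent receives nothing:
\[
\begin{array}{c|c|c}
 \text{Agent}&W&V\\\hline
 \text{manipulator}&T\cup C&B^-\\
 \text{first unknown}&\{z_1\}\cup(B\setminus C)&\{z_1\}\cup(B\setminus B^-)\\
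 \text{second unknown}&\{z_2\}\cup G_0&\{z_2\}\cup G_0\cup(T\setminus\{t\})\\
 \text{third unknown}&\varnothing&\{t\}
\end{array}
\]
Both allocations are supported, and the unknown agents satisfy the conditions of Lemma~\ref{lem:completion}.
That lemma gives fPO and the fairness conditions of the unknown agents.

For the active agents, ignore the goods in $G_0$, which they do not value.
Every bundle except that of the first unknown agent has price at most one after at most one removal.
By~\eqref{eq:satisfied}, no active agent prefers such a set to her own bundle, where the manipulator in $V$ first adds $b$ if it exists.
Toward the first unknown agent, remove $z_1$ from that agent's bundle and add $b$, if it exists, to the active agent's bundle.
In $V$, the remaining set is contained in $\{b\}$.
In $W$, it is contained in $B^-\cup\{b\}$, the active agent does not hold $b$, and~\eqref{eq:satisfied} applies to $B^-$.
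Thus, both allocations satisfy $\mathrm{EF}^1_1$, and they form a losing pair.
\end{proof}

\section{Future Work}

The main remaining question is whether EF1 and PO allow a RAT-Degree substantially above $n/2$.
The proof of Theorem~\ref{thm:upper} uses a fractional exchange, so a mechanism achieving this would have to select allocations that are PO but not fPO.

For fPO, the additive gap of $O(\sqrt n)$ comes from the extra parcels in cases (b)--(d) of Proposition~\ref{prop:pair}.
We do not know whether the exact optimum is $\lceil n/2\rceil$.

Our mechanisms use the scale of the reports to choose among fair and efficient allocations, and we make no claim about their running time.
It would be useful to know whether the same degrees can be achieved by mechanisms that depend only on normalized valuations.

\end{document}
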